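\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}
\titleformat{\section}{\normalfont\scshape\large\centering}{\thesection}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\BB}{\mathbb B}
\newcommand{\JW}{\mathbf{JW}}
\newcommand{\un}{\underline}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{A short proof of the graded sum formula for $\tilde A_1$-Soergel calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
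\maketitle

\begin{abstract}
Hern\'andez Caro and Ryom-Hansen diagonalized the bilinear forms on the cell modules $\Delta_w(v)$ of Soergel calculus in type $\tilde A_1$, with products of roots on the diagonal, and deduced a graded Jantzen sum formula. We give a short proof of both results, starting from the double leaves basis. One column operation computes the Gram determinants, and the diagonal form then follows because a product of distinct positive roots is not a square. The argument also lifts the individual terms of the sum formula to isomorphisms of modules, as those authors expected. A separate calculation recovers their formulas for the blob algebra, with the exact constants.
\end{abstract}

\section{Introduction}

Much of the representation theory of a cellular algebra, in the sense of Graham and Lehrer \cite{GL}, is encoded in the Gram matrices of its cell modules. The determinant of such a matrix can often be computed. A diagonal form over the ground ring carries much more information, and over a polynomial ring in two variables it need not exist. The point of this paper is that, for Soergel calculus in type $\tilde A_1$, the determinants force the diagonal form.

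\medskip
Let $W$ be the infinite dihedral group and let $R=\CC[x,y]$, where $x,y$ are the simple roots. For $w\in W$, let $\tilde A_w$ be the endomorphism algebra of the reduced word of $w$ in the category of Elias and Williamson \cite{EW}. It is a graded cellular $R$-algebra with cell modules $\Delta_w(v)$, $v\le w$. Hern\'andez Caro and Ryom-Hansen proved in \cite{HR} that $\Delta_w(v)$ has a homogeneous orthogonal $R$-basis, whose norms are the products of positive roots
\begin{equation}\label{pi}
\pi_{v,z}:=\prod_{\substack{\alpha>0\\ v<s_\alpha v\le z}}\alpha
\end{equation}
for certain $z\le w$, taken with explicit multiplicities. From this they obtained their main result, the graded sum formula
\begin{equation}\label{sum}
\sum_{k>0}\langle\Delta^{k,\CC}_{W_0}(v)\rangle_q=
\sum_{\substack{\alpha>0\\ v<s_\alpha v\in W_0}}
\langle\Delta^{\CC}_{W_0}(s_\alpha v)[l(s_\alpha v)-l(v)]\rangle_q .
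\end{equation}
Here $W_0$ is a finite Bruhat ideal, for instance $\{u\mid u\le w\}$, the modules on the left form the Jantzen filtration, and $\langle\cdot\rangle_q$ is the class in the enriched (that is, graded) Grothendieck group.

\medskip
The proof in \cite{HR}, which is the only one we know of, goes through the blob algebra of Martin and Saleur \cite{MS}. Extending \cite{LPR}, it identifies that algebra with a subalgebra of $\tilde A_w$ by an analysis of diagrams, and matches the cell modules and their forms. It then splits a Temperley--Lieb filtration of each cell module, and evaluates the form on the summands by expanding Jones--Wenzl idempotents twice. Finally it translates the answer into the Bruhat order and treats the cell modules that do not come from the blob algebra.

\medskip
We need none of these steps, and we treat all pairs $v\le w$ at once. Adding a letter to $w$ changes the Gram matrix in a way that is made block triangular by one column operation, and this gives the determinant. We then split off from the reduced word of $w$ as many smaller summands as possible. If what is left had a cell module of rank greater than one, the highest such module would have a Gram matrix $\left(\begin{smallmatrix}0&b\\ b^T&c\end{smallmatrix}\right)$ with $c$ of size $1\times1$. Its determinant would be a square. But this determinant is $\pi_{v,w}$, which is not a square. So only modules of rank one remain, and for these the determinant is the Gram matrix.

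\medskip
The method gives a little more. It was suggested in \cite[Section 7]{HR}, but not proved, that the identities for the individual roots in \eqref{sum} hold for the modules themselves. We prove this in Theorem \ref{embed}.

\medskip
Several ingredients have predecessors. A Shapovalov type determinant formula, for any Coxeter group, was obtained by Ryom-Hansen \cite{RH} using Jucys--Murphy elements, together with an ungraded sum formula. We prove the case we need directly, by a recursion that is a matrix counterpart of Williamson's \cite[Proposition 6.17]{Wi}. Splitting off summands by means of degree zero intersection forms is a standard device, see \cite{EW2}. The idempotents that we obtain in this way are usually constructed from Jones--Wenzl idempotents, see \cite{E,EL}. The shape of \eqref{pi} is what one expects from equivariant multiplicities \cite{K,Wi}, and the equality of the Jantzen and degree filtrations in Lemma \ref{span} is a form of the local hard Lefschetz property of \cite{Wi}. Over a field, maps between cell modules occur in the BGG resolutions of \cite{BHN}. None of these results is assumed below. What we believe to be new is the passage from determinants to the diagonal form, and Theorem \ref{embed}.

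\medskip
The paper is organized as follows. Section \ref{prelim} fixes notation and states the double leaves theorem. Section \ref{dets} computes graded ranks and determinants, Section \ref{diag} diagonalizes the forms, and Section \ref{jantzen} proves \eqref{sum}. Section \ref{blob} is an independent supplement. It gives a direct proof of the blob algebra formulas \cite[Theorems 5.1 and 5.2]{HR}. The isomorphism theorem of \cite[Section 3]{HR} is neither used nor reproved.

\section{Soergel calculus for $\tilde A_1$}\label{prelim}

Let $S=\{s,t\}$ and $W=\langle s,t\mid s^2=t^2=1\rangle$. Every $w\in W$ has a unique reduced word $\un w$, and $u<w$ in the Bruhat order if and only if $l(u)<l(w)$. We grade $R=\CC[x,y]$ by $\deg x=\deg y=2$ and put $\alpha_s=x$, $\alpha_t=y$. The action of $W$ is given by $sx=-x$, $sy=y+2x$, $ty=-y$, $tx=x+2y$. The positive roots are
\[
\alpha_{x,i}=ix+(i-1)y,\qquad \alpha_{y,i}=iy+(i-1)x\qquad(i\ge1),
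\]
and their reflections $s_\alpha$ are $(st)^{i-1}s$ and $(ts)^{i-1}t$ respectively. For $\alpha>0$ we have $s_\alpha v>v$ if and only if $v^{-1}\alpha>0$, see \cite[Section 5.7]{H}. No two positive roots are proportional. The product \eqref{pi} is non-empty exactly when $v<z$, so in that case it is not a square in $R$.

\medskip
Let $\mathcal D$ be the diagrammatic category of \cite{EW} for these data. Its objects are the words in $S$. Its morphism spaces are graded $R$-modules, with $R$ acting in the leftmost region. We write $ab$ for $a\circ b$, $\otimes$ for horizontal concatenation, $a^*$ for the diagram $a$ turned upside down, and $1_v$ for the identity of $\un v$. For $r\in S$ there is a dot $\eta:\emptyset\to r$ of degree $1$ and a trivalent vertex $\mu:r\to rr$ of degree $-1$. We shall use the relations
\begin{equation}\label{rel}
\eta^*\eta=\alpha_r,\qquad \mu^*(\eta\otimes1_r)=1_r,\qquad \mu^*\mu=0,\qquad
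1_r\otimes f=r(f)1_r+\frac{f-r(f)}{\alpha_r}\,\eta\eta^*\quad(f\in R).
\end{equation}

Since $W$ has no braid relations, Libedinsky's light leaves \cite{L} have a short definition. For a word $X$ and $v\in W$, they form a set $\LL_X(v)$ of morphisms $\un v\to X$. The only light leaf for $X=\emptyset$ is the identity, with $v=1$. For $v<vr$ one sets
\begin{equation}\label{leaves}
\begin{aligned}
\LL_{Xr}(vr)&=\{a\otimes1_r\mid a\in\LL_X(v)\}\ \sqcup\ \{(b\otimes1_r)(1_v\otimes\mu)\mid b\in\LL_X(vr)\},\\
\LL_{Xr}(v)&=\{c\,(1_v\otimes\eta)\mid c\in\LL_{Xr}(vr)\}.
\end{aligned}
\end{equation}
Thus $\LL_X(v)$ is empty unless $v$ is the product of a subword of $X$, and $\LL_{\un v}(v)=\{1_v\}$. The following theorem, which underlies the definition of the cell modules, is the only structural result on $\mathcal D$ that we use.

\begin{theorem}[{\cite[Section 6]{EW}}]\label{DL}
The double leaves $ab^*$, where $u\in W$, $a\in\LL_X(u)$ and $b\in\LL_{X'}(u)$, form an $R$-basis of $\Hom(X',X)$. If $u$ is restricted to a Bruhat ideal (a downward closed subset of $W$), they span a two-sided ideal for composition.
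\end{theorem}

Let $I_v$ be the ideal given by $\{u\mid u\not\ge v\}$. Its morphisms with source $\un v$ are the linear combinations of morphisms that factor through some $\un u$ with $u<v$. The cell module for $\tilde A_w=\End(\un w)$ and its symmetric bilinear form are
\[
\Delta_w(v)=\Hom(\un v,\un w)/I_v,\qquad a^*b\equiv\langle a,b\rangle1_v \pmod{I_v}.
\]
This module has basis $\LL_{\un w}(v)$, so it is zero unless $v\le w$. We call $\langle a,a\rangle$ the \emph{norm} of $a$. The form has degree zero. Morphisms $h:\un w\to\un z$ act by composition, and $\langle ha,b\rangle=\langle a,h^*b\rangle$. Adding the elements $u\le w$ one at a time in Theorem \ref{DL} gives the \emph{cell filtration} of $\End(\un w)$ by graded ideals. Its subquotients are identified with $\Delta_w(u)\otimes_R\Delta_w(u)$ by $a\otimes b\mapsto ab^*$.

\section{Graded ranks and Gram determinants}\label{dets}

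Let $G_w(v)$ be the Gram matrix of $\Delta_w(v)$ in the light leaves basis, and let $n_w(v)$ be its size. An empty matrix has determinant $1$.

\begin{lemma}\label{step}
Let $r\in S$, $w<wr$ and $v<vr$, and put $\beta=v(\alpha_r)$. Then
\[
G_{wr}(v)=\beta\,G_{wr}(vr),\qquad
\beta^{\,n_w(vr)}\det G_{wr}(vr)=\pm\det G_w(v)\,\det G_w(vr).
\]
\end{lemma}

\begin{proof}
We compute modulo $I_v$. This is compatible with $-\otimes1_r$. Indeed, the map $z\mapsto\min(z,zr)$ preserves the Bruhat order and fixes $v$. So if $u\not\ge v$, no subword of $\un ur$ has product $\ge v$, and the identity of $\un ur$ lies in $I_v$.

Put $\iota=1_v\otimes\eta$ and $\nu=1_v\otimes\mu$. The relations \eqref{rel} give
\begin{equation}\label{rel2}
\iota^*\iota\equiv\beta1_v,\qquad \nu^*(\iota\otimes1_r)=1_{vr},\qquad \nu^*\nu=0,
\end{equation}
since the terms omitted in the first formula factor through words shorter than $\un v$. Write $G=G_w(v)$ and $H=G_w(vr)$. By Theorem \ref{DL} there are matrices $P,K,N$ over $R$ such that, for $a,a'\in\LL_{\un w}(v)$ and $b,b'\in\LL_{\un w}(vr)$,
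\[
a^*a'\equiv G_{aa'}1_v,\qquad b^*a\equiv P_{ba}\,\iota,\qquad
b^*b'\equiv H_{bb'}1_{vr}+K_{bb'}\,\iota\iota^*,\qquad b\iota\equiv\sum_aN_{ab}\,a .
\]
From \eqref{leaves} and \eqref{rel2} we get $c^*c'\equiv M_{cc'}1_{vr}$ for $c,c'\in\LL_{\un wr}(vr)$, where
\[
M=\begin{pmatrix}G&P^T\\P&K\end{pmatrix}.
\]
As $I_v\subseteq I_{vr}$, this shows $G_{wr}(vr)=M$. Composing with $\iota^*$ on the left and $\iota$ on the right shows $G_{wr}(v)=\beta M$.

Finally, bracketing $a^*b\iota$ and $b^*b'\iota$ in both ways gives $GN=\beta P^T$ and $PN=H+\beta K$. Hence
\[
\begin{pmatrix}G&P^T\\P&K\end{pmatrix}\begin{pmatrix}I&-N\\0&\beta I\end{pmatrix}
=\begin{pmatrix}G&0\\P&-H\end{pmatrix},
\]
and we take determinants.
\end{proof}

We now define multiplicities $m_w(z)$. If $l(w)=n\ge1$ and $\un z$ is the initial segment of $\un w$ of length $n-2j\ge1$, put
\[
m_w(z)=\binom{n-1}{j}-\binom{n-1}{j-1}.
\]
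This is the number of walks on the positive integers from $1$ to $l(z)$ with $n-1$ steps $\pm1$. It is also the rank of the Temperley--Lieb cell module with $n-1$ points and $l(z)-1$ through lines. Put $m_1(1)=1$, and $m_w(z)=0$ in all other cases. Note that $m_w(w)=1$. We write $\rk_q$ for graded rank.

\begin{theorem}\label{det}
For all $v,w\in W$ we have
\[
\textbf{a)}\quad \rk_q\Delta_w(v)=\sum_{z\ge v}m_w(z)\,q^{l(z)-l(v)},
\qquad\qquad
\textbf{b)}\quad \det G_w(v)=\pm\prod_{z\ge v}\pi_{v,z}^{\,m_w(z)}.
\]
\end{theorem}

\begin{proof}
\textbf{a)} By \eqref{leaves}, passing from $w$ to $wr>w$ transforms the function $\rk_q\Delta_w(\cdot)$ by the operator
\[
(T_r\phi)(vr)=\phi(v)+q^{-1}\phi(vr),\qquad (T_r\phi)(v)=q\,(T_r\phi)(vr)\qquad(v<vr).
\]
Let $\chi_z(v)$ be $q^{l(z)-l(v)}$ for $v\le z$, and $0$ otherwise. For $z<zr$ we have $T_r\chi_z=\chi_{zr}+\chi_{z'}$, where $z'$ is $z$ without its last letter and the second term is omitted if $l(z)\le1$. Indeed, both sides satisfy $\phi(v)=q\phi(vr)$. They agree at $vr$, because $v\le z$ means $vr\le zr$, while $vr\le z$ means that $l(z)\ge2$ and $vr\le z'$. This is the recursion for the walks above, so \textbf{a)} follows by induction.

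\textbf{b)} By \textbf{a)} we have $n_w(u)=\sum_{z\ge u}m_w(z)$, so the claim is that
\begin{equation}\label{shap}
\det G_w(v)=\pm\prod_{\alpha\in\Phi(v)}\alpha^{\,n_w(s_\alpha v)},\qquad\text{where }\Phi(v)=\{\alpha>0\mid s_\alpha v>v\}.
\end{equation}
This is clear for $w=1$. Assume it for $w$, and take $r,v,\beta$ as in Lemma \ref{step}. Since $r$ permutes the positive roots other than $\alpha_r$, we have $\Phi(v)=\Phi(vr)\sqcup\{\beta\}$. Also $s_\beta v=vr$, and $n_{wr}(u)=n_w(u)+n_w(ur)$ for all $u$. The factor $\beta^{n_w(vr)}$ therefore cancels in the second formula of the lemma, which leaves \eqref{shap} for $G_{wr}(vr)$. The first formula multiplies the determinant by $\beta^{n_{wr}(vr)}$, which gives \eqref{shap} for $G_{wr}(v)$.
\end{proof}

\section{Diagonalization of the form on $\Delta_w(v)$}\label{diag}

We use two elementary facts. A graded direct summand of a free graded $R$-module of finite rank is free. The Gram determinant of a free module is independent of the basis up to a factor in $\CC^\times$.

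\begin{lemma}\label{square}
Let $E$ be a free graded $R$-module with $\rk_qE=m+q^d$, where $m,d\ge1$. Suppose that $E$ has a symmetric bilinear form of degree zero whose determinant is not a square in $R$. Then $E$ contains a vector of degree $0$ and norm $1$.
\end{lemma}

\begin{proof}
On the degree zero part $\CC^m$ of $E$ the form takes values in $\CC$, so it suffices to show that it is non-zero there. Otherwise the Gram matrix, of size $m+1$, has a zero diagonal block of size $m$. Its determinant is then $0$ if $m\ge2$, and of the form $-b^2$ if $m=1$. Both are squares in $R$.
\end{proof}

\begin{theorem}\label{split}
There are degree zero idempotents $e_w=e_w^*\in\End(\un w)$, for $w\in W$, with the following properties.
\begin{description}
\item[a)] For $v\le w$, the module $e_w\Delta_w(v)$ is free on one generator $f_{v,w}$, of degree $l(w)-l(v)$ and norm $\pi_{v,w}$.
\item[b)] There are elements $z_0=w$ and $z_1,\dots,z_p<w$, among which each $z$ occurs $m_w(z)$ times, and degree zero morphisms $a_j:\un{z_j}\to\un w$ with $a_0=e_w$, such that $\sum_ja_ja_j^*=1_w$ and
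\begin{equation}\label{orth}
a_j=a_je_{z_j},\qquad a_i^*a_j=\delta_{ij}\,e_{z_j}.
\end{equation}
\end{description}
\end{theorem}

\begin{proof}
Suppose that $e_z$ has been constructed for all $z<w$. Choose a maximal family, possibly empty, of degree zero morphisms $a_j:\un{z_j}\to\un w$, $1\le j\le p$, that satisfy \eqref{orth} and have $z_j<w$. It exists because the $a_ja_j^*$ are non-zero orthogonal idempotents in the degree zero part of $\End(\un w)$, which is finite dimensional. Put $e=1_w-\sum_{j\ge1}a_ja_j^*$. For every $v$ we get an orthogonal decomposition
\begin{equation}\label{dec}
\Delta_w(v)=e\Delta_w(v)\oplus\bigoplus_{j\ge1}a_j\,e_{z_j}\Delta_{z_j}(v),
\end{equation}
and $a_j$ maps $e_{z_j}\Delta_{z_j}(v)$ isomorphically onto the $j$th summand, preserving degrees and forms. Let $m(z)=m_w(z)-\#\{j\ge1\mid z_j=z\}\in\Z$, so that $m(w)=1$. Theorem \ref{det} and part \textbf{a)} for the $z_j$ give
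\begin{equation}\label{rest}
\rk_q e\Delta_w(v)=\sum_{v\le z\le w}m(z)\,q^{l(z)-l(v)},\qquad
\det e\Delta_w(v)\in\CC^\times\prod_{v\le z\le w}\pi_{v,z}^{\,m(z)}.
\end{equation}
It suffices to prove that $m(z)=0$ for all $z<w$. Then $e_w=e$ satisfies \textbf{b)}, and \eqref{rest} gives \textbf{a)} once the generator has been rescaled by a complex number.

Suppose not, and choose $v<w$ maximal with $m(v)\ne0$. By \eqref{rest}, the module $e\Delta_w(v)$ has graded rank $m(v)+q^{l(w)-l(v)}$, so $m(v)\ge1$. Its determinant is $\pi_{v,w}$ up to a scalar, since $\pi_{v,v}=1$. This is not a square, so Lemma \ref{square} gives a degree zero morphism $a=ea:\un v\to\un w$ with $a^*a\equiv1_v\pmod{I_v}$. By \textbf{b)} for $v$ we have $e_v\equiv1_v\pmod{I_v}$, so we may replace $a$ by $ae_v$.

By the cell filtration and \textbf{a)} for $v$, the algebra $e_v\End(\un v)e_v$ has graded rank $\sum_{u\le v}q^{2(l(v)-l(u))}$. Its degree zero part is therefore $\CC e_v$, and so $a^*a=e_v$. Moreover $a_j^*a=a_j^*ea=0$ for $j\ge1$. Thus $a$ can be added to our family, contrary to maximality.
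\end{proof}

The decomposition \eqref{dec} now gives the diagonalization theorem.

\begin{corollary}\label{main}
The vectors $a_jf_{v,z_j}$ with $z_j\ge v$ form a homogeneous orthogonal $R$-basis of $\Delta_w(v)$. The Gram matrix in this basis is
\[
\bigoplus_{v\le z\le w}\pi_{v,z}\,I_{m_w(z)},
\]
and the vectors in the block of $z$ have degree $l(z)-l(v)$. In particular $\pi_{v,z}$ is a product of $l(z)-l(v)$ roots whenever $v\le z$.
\end{corollary}

\begin{remark}
To compare with \cite{HR}, let $l(v)=l$ and suppose that $v=1$ or that $\un v$ begins with $s$. The other case follows by exchanging $s$ with $t$ and $x$ with $y$. The roots in $\Phi(v)$ are the $\alpha_{x,l+i}$ and $\alpha_{y,i}$ with $i\ge1$. They send $v$ to the elements of length $l+2i-1$ that begin with $s$ and with $t$ respectively. Hence, for $v\le z$ and $d=l(z)-l$,
\[
\pi_{v,z}=(\alpha_{x,l+1}\cdots\alpha_{x,l+a})(\alpha_{y,1}\cdots\alpha_{y,d-a}),
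\]
where $a=\lceil d/2\rceil$ if $\un z$ begins with $s$, and $a=\lfloor d/2\rfloor$ otherwise. For example, $w=ststst$ and $v=st$ give
\[
I_5\ \oplus\ \alpha_{x,3}\alpha_{y,1}I_4\ \oplus\ \alpha_{x,3}\alpha_{x,4}\alpha_{y,1}\alpha_{y,2}I_1,
\]
which is the matrix $M^{\BB}_{5,1}$ of \cite[Section 5]{HR}.
\end{remark}

\section{Jantzen filtrations and the graded sum formula}\label{jantzen}

Fix a finite Bruhat ideal $W_0$. The algebra $\tilde A_{W_0}=\bigoplus_{w,z\in W_0}\Hom(\un z,\un w)$ is graded cellular. Its cell modules are the orthogonal sums
\[
\Delta(v)=\Delta_{W_0}(v)=\bigoplus_{w\in W_0}\Delta_w(v)\qquad(v\in W_0).
\]
We drop the subscript $W_0$ from the modules. A superscript $\CC$ denotes the specialization $x=y=0$, and shifts are given by $M[k]_i=M_{i-k}$.

Make $\CC[\mathbf x]$ an $R$-algebra by $x,y\mapsto\mathbf x$. The $k$th term $\Delta^{k,\CC}(v)$ of the \emph{Jantzen filtration} is the image in $\Delta^\CC(v)$ of
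\[
\{a\in\Delta(v)\otimes_R\CC[\mathbf x]\ \mid\ \mathbf x^k\text{ divides }\langle a,b\rangle\text{ for all }b\}.
\]
For a positive root $\alpha$ put
\[
\Delta^\alpha(v)=\{a\in\Delta(v)\ \mid\ \alpha\text{ divides }\langle a,b\rangle\text{ for all }b\},
\]
and let $\Delta^{\alpha,\CC}(v)$ be its image in $\Delta^\CC(v)$. All of these are graded submodules. The same definitions for $\Delta_w(v)$ give their truncations by the idempotent $1_w$, which we indicate by a subscript $w$.

Taken over all $w\in W_0$, the bases of Corollary \ref{main} form an orthogonal basis of $\Delta(v)$. We say that the basis vector $a_jf_{v,z_j}$ has \emph{type} $z_j$.

\begin{lemma}\label{span}\leavevmode
\begin{description}
\item[a)] The basis vectors of degree at least $k$ give a basis of $\Delta^{k,\CC}(v)$.
\item[b)] The basis vectors whose type $z$ satisfies $v<s_\alpha v\le z$ give an $R/(\alpha)$-basis of $\Delta^\alpha(v)/\alpha\Delta(v)$ and a $\CC$-basis of $\Delta^{\alpha,\CC}(v)$. In particular, both modules vanish unless $v<s_\alpha v\in W_0$.
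\end{description}
\end{lemma}

\begin{proof}
The basis is orthogonal, and a vector of type $z$ and degree $d$ has norm $\pi_{v,z}$. This norm specializes to a positive multiple of $\mathbf x^d$. It is divisible by the prime $\alpha$ exactly when $v<s_\alpha v\le z$.
\end{proof}

\begin{theorem}\label{embed}
Let $\alpha>0$ and suppose that $v<u=s_\alpha v\in W_0$. There are isomorphisms
\[
\bigl(\Delta(u)/\alpha\Delta(u)\bigr)[l(u)-l(v)]\cong\Delta^\alpha(v)/\alpha\Delta(v),
\qquad
\Delta^\CC(u)[l(u)-l(v)]\cong\Delta^{\alpha,\CC}(v)
\]
of graded modules over $\tilde A_{W_0}$ and $\tilde A_{W_0}^\CC$ respectively.
\end{theorem}

\begin{proof}
Let $f=f_{v,u}$, which lies in $\Delta^\alpha(v)$. For $u'<u$, the basis vectors of $\Delta_{u'}(v)$ have type $\le u'$, so $\Delta^\alpha_{u'}(v)=\alpha\Delta_{u'}(v)$ by Lemma \ref{span}. Hence
\begin{equation}\label{sing}
hf\in\alpha\Delta(v)\qquad\text{for all }h:\un u\to\un{u'}\text{ with }u'<u.
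\end{equation}
It follows that $g\mapsto gf$ defines a homomorphism $\Delta(u)/\alpha\Delta(u)\to\Delta^\alpha(v)/\alpha\Delta(v)$ of degree $l(u)-l(v)$.

Let $u\le z\in W_0$, and let $g=e_zg$ be a homogeneous morphism that represents $f_{u,z}$. Then $g^*g-\pi_{u,z}1_u$ is a linear combination of terms $h_1^*h_2$, with $h_1,h_2$ as in \eqref{sing}. Therefore
\[
\langle gf,gf\rangle=\langle f,g^*gf\rangle\equiv\pi_{u,z}\,\pi_{v,u}\pmod{\alpha^2}.
\]
The root $\alpha$ divides $\pi_{v,u}$ exactly once, and it does not divide $\pi_{u,z}$ because $s_\alpha u<u$. So $gf\neq0$. But $gf$ lies in $e_z\Delta_z(v)=Rf_{v,z}$ and has the same degree as $f_{v,z}$, so $gf\in\CC^\times f_{v,z}$.

Our homomorphism thus sends each $a_jf_{u,z_j}$ with $z_j\ge u$ to a non-zero complex multiple of $a_jf_{v,z_j}$. By Lemma \ref{span} it maps a basis to a basis, and the same is true after setting $x=y=0$.
\end{proof}

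The graded ranks attached to $\alpha$ in \cite[Section 7]{HR} count the basis vectors whose norm is divisible by $\alpha$. They are the graded ranks of $\Delta^\alpha_w(v)/\alpha\Delta_w(v)$ over $R/(\alpha)$. So Theorem \ref{embed} and its truncations by $1_w$ lift the rank identities proved there, and \cite[Corollary 7.12]{HR}, to modules.

\medskip
We can now prove the main result. The enriched Grothendieck group is the Grothendieck group of finite dimensional graded modules and degree preserving maps.

\begin{corollary}\label{final}\leavevmode
\begin{description}
\item[a)] For every $v\in W_0$, the graded sum formula \eqref{sum} holds in the enriched Grothendieck group of $\tilde A_{W_0}^\CC$.
\item[b)] For $v\le w$, the quotient $\Delta_w^\CC(v)/\Delta_w^{1,\CC}(v)$ is simple or zero, and in the enriched Grothendieck group of $\tilde A_w^\CC$ we have
\[
\sum_{k>0}\langle\Delta^{k,\CC}_{w}(v)\rangle_q=
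\sum_{\substack{\alpha>0\\ v<s_\alpha v\le w}}
\langle\Delta^{\CC}_{w}(s_\alpha v)[l(s_\alpha v)-l(v)]\rangle_q .
\]
\end{description}
\end{corollary}

\begin{proof}
For a graded cellular algebra over a field, the graded simple modules are the shifts of the non-zero quotients of the cell modules by the radicals of their forms \cite[Section 2]{HM}. Call these quotients $L(z)$, $z\in W_0$. We have $1_zL(z)=\CC$ in degree zero, and $1_wL(z)=0$ unless $w\ge z$. By this unitriangularity, an identity in the enriched Grothendieck group may be checked on the graded dimensions of the truncations by $1_w$, $w\in W_0$.

By Lemma \ref{span}, a basis vector of degree $d$ lies in exactly $d$ of the modules $\Delta^{k,\CC}(v)$ with $k>0$. It also lies in exactly $d$ of the modules $\Delta^{\alpha,\CC}(v)$, one for each factor of its norm. Hence
\[
\sum_{k>0}\langle\Delta^{k,\CC}(v)\rangle_q=\sum_{\alpha>0}\langle\Delta^{\alpha,\CC}(v)\rangle_q,
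\]
and Theorem \ref{embed} gives \textbf{a)}. For the formula in \textbf{b)}, take $W_0=\{u\mid u\le w\}$ and apply the exact functor $M\mapsto1_wM$. The first assertion of \textbf{b)} holds because $\Delta_w^{1,\CC}(v)$ is the radical of the form on $\Delta_w^\CC(v)$.
\end{proof}

\section{The coefficients $c_i(x,y)$ for the blob algebra}\label{blob}

In \cite{HR} the diagonalization is first stated for the blob algebra, together with an exact norm. For completeness we prove these statements too. Nothing in this section is needed for \eqref{sum}.

\medskip
A blob diagram is a Temperley--Lieb diagram in which lines exposed to the left side may carry a mark. In a composition, an unmarked loop has the value $-2$, a marked loop has the value $y$, and two marks on a line equal $x$ times one mark. The diagrams from $n$ points to $n$ points span the algebra $\BB_n$. It is generated by the Temperley--Lieb generators $U_1,\dots,U_{n-1}$ and the mark $U_0$ on the first line. The defining relations are the Temperley--Lieb relations together with
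\begin{equation}\label{blobrel}
U_0^2=xU_0,\qquad U_1U_0U_1=yU_1,\qquad U_0U_i=U_iU_0\quad(i\ge2),
\end{equation}
see \cite{MS} and the appendix of \cite{CGM}.

Let $\lambda\in\Z$ and $n=|\lambda|+2k$ with $k\ge0$. The cell module $\Delta_n^\BB(\lambda)$ has a basis of diagrams from $|\lambda|$ points to $n$ points with $|\lambda|$ through lines, the leftmost of which is marked if and only if $\lambda<0$. Put
\[
(C,\varepsilon,p,m)=\begin{cases}(1,\,1,\,\lambda,\,0)&\text{if }\lambda\ge0,\\ (U_0,\,x,\,0,\,|\lambda|)&\text{if }\lambda<0.\end{cases}
\]
The form $\langle D,D'\rangle$ is the coefficient of $C$ in $D^*D'\in\BB_{|\lambda|}$. Let $\kappa$ be the diagram that adds a marked arc at the far left, and put $E_k=\kappa^kC\in\Delta_n^\BB(\lambda)$.

The Jones--Wenzl idempotent $\JW_n=\JW_n^*$ is the Temperley--Lieb element that has identity coefficient $1$ and is killed on both sides by $U_1,\dots,U_{n-1}$. Wenzl's recursion \cite{We} says that, for $h\ge1$,
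\begin{equation}\label{wenzl}
\JW_h\otimes1=\JW_{h+1}+gg^*,\qquad g^*g=\JW_{h-1},\qquad \JW_{h+1}\,g=0,
\end{equation}
where $g=\sqrt{-h/(h+1)}\,(\JW_h\otimes1)(1_{h-1}\otimes\cup)$.

\begin{theorem}\label{blobthm}
Put $c_i(x,y)=\varepsilon\prod_{j=1}^i\alpha_{x,p+j+1}\,\alpha_{y,m+j}$.
\begin{description}
\item[a)] The vector $\JW_nE_k$ has norm $c_k(x,y)/\binom nk$.
\item[b)] The module $\Delta_n^\BB(\lambda)$ has a homogeneous orthogonal $R$-basis in which, for $0\le i\le k$, the norm $c_i(x,y)$ occurs $\binom n{k-i}-\binom n{k-i-1}$ times.
\end{description}
\end{theorem}

We use a representation in which $\JW_n$ is an average. It is a degenerate form, in the style of \cite{AS}, of the action of the blob algebra on a Verma module tensored with copies of $\CC^2$, see \cite{ILZ}.

\begin{proof}
\textbf{a)} Consider the free $R$-module on the words in two letters $\up,\dn$. Temperley--Lieb diagrams act on it in the usual way. A cup inserts $\up\dn-\dn\up$, and a cap sends $\up\dn$ to $-1$, $\dn\up$ to $1$, and equal letters to $0$. Then $1+U_i$ exchanges the letters in positions $i$ and $i+1$. So $\JW_n$ acts as the average over the symmetric group, since it absorbs all permutations and fixes symmetric tensors.

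For a word $\omega$, let $F\omega$ be the sum of the words obtained by changing one $\up$ to $\dn$. The operator $F$ commutes with cups and caps. Put $\delta=x+y$ and define
\[
U_0(\up\omega)=0,\qquad U_0(\dn\omega)=x\,\dn\omega+\delta\,\up F\omega .
\]
Then $U_0^2=xU_0$, and $U_0$ commutes with the cups and caps that avoid the first letter. Inserting a cup at the far left and applying $U_0$ gives
\begin{equation}\label{kappa}
\kappa\,\omega=-\bigl(x\,\dn\up\omega+\delta\,\up\dn\omega+\delta\,\up\up F\omega\bigr).
\end{equation}
Capping the first two letters of \eqref{kappa} gives $(\delta-x)\omega=y\omega$. Thus \eqref{blobrel} holds, and all blob diagrams act. (For diagrams with unequal numbers of points, add unmarked cups and caps on the right and divide by the resulting powers of $-2$.)

Let $\Sigma_{a,b}$ be the sum of the words with $a$ letters $\up$ and $b$ letters $\dn$. By \eqref{kappa}, on a combination of such words $\kappa$ multiplies the sum of the coefficients by $-(x+(a+1)\delta)=-\alpha_{x,a+2}$. Hence, for the word $\xi=\Sigma_{p,m}$,
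\begin{equation}\label{half1}
\JW_n\,\kappa^k\xi=(-1)^k\binom nk^{-1}\Bigl(\prod_{j=1}^k\alpha_{x,p+j+1}\Bigr)\Sigma_{p+k,m+k}.
\end{equation}
On the other hand, $U_0\Sigma_{a+1,b+1}=x\,\dn\Sigma_{a+1,b}+(b+1)\delta\,\up\Sigma_{a,b+1}$. Capping the first two letters gives
\begin{equation}\label{half2}
\kappa^*\Sigma_{a+1,b+1}=(x-(b+1)\delta)\,\Sigma_{a,b}=-\alpha_{y,b+1}\Sigma_{a,b}.
\end{equation}
Since $C\xi=\varepsilon\xi$, formulas \eqref{half1} and \eqref{half2} show that $Z=E_k^*\JW_nE_k$ multiplies $\xi$ by $\varepsilon\,c_k(x,y)/\binom nk$.

All our operators preserve the number of $\up$ minus the number of $\dn$. So a diagram with fewer than $|\lambda|$ through lines kills $\xi$. If $\lambda>0$ then $U_0$ also kills $\xi$, and if $\lambda<0$ then the identity diagram does not occur in $Z$. Therefore $Z$ multiplies $\xi$ by $\varepsilon$ times the coefficient of $C$ in $Z$. That coefficient is the required norm.

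\textbf{b)} Iterating \eqref{wenzl} gives $1_n=\sum_jg_jg_j^*$ with $g_i^*g_j=\delta_{ij}\JW_{n_j}$. Here $j$ runs over the walks on the non-negative integers that start at $0$ and have $n$ steps $\pm1$, and $n_j$ is the end point. So $\Delta_n^\BB(\lambda)$ is the orthogonal sum of the modules $\JW_h\Delta_h^\BB(\lambda)$, $h=|\lambda|+2i$, with the stated multiplicities. Every basis diagram of $\Delta_h^\BB(\lambda)$ other than $E_i$ has an unmarked arc joining adjacent points, and is killed by $\JW_h$. Hence $\JW_h\Delta_h^\BB(\lambda)=R\,\JW_hE_i$, and \textbf{b)} follows from \textbf{a)} after rescaling.
\end{proof}

\end{document}
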